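\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Two-Sided Cardinal-Utility Matching Markets:\\
How Fair Can a Pareto-Optimal Lottery Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
One-sided matching markets with cardinal utilities always have envy-free and Pareto-optimal (PO)
lotteries, and Nash bargaining comes within a factor of 2 of envy-freeness. For two-sided markets,
\cite{TV24} proposed \emph{justified} envy-freeness (JEF) and asked whether a PO lottery that is
JEF up to a constant factor can be found in polynomial time.

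We show that the answer is no and that the best possible factor is $\Theta(\sqrt n)$, where $n$ is
the number of agents per side. There are markets with strict preferences in which every
$(\sqrt n/11)$-JEF lottery can be improved for all agents at once. This also refutes their theorem
that JEF and weakly PO lotteries always exist. Conversely, we compute a PO lottery with envy factor
$O(\sqrt n)$ in polynomial time. Achieving $n^{1/2-\epsilon}$ is NP-hard, even in markets that
have an exactly JEF and PO lottery.

The picture changes for \emph{weak} JEF, which forbids envy toward a rival whom nobody prefers to
the envious agent. Such PO lotteries always exist, but Nash bargaining misses the condition by a
factor of order $n$. We give a polynomial time algorithm that is exactly PO and attains the factor
$O(\log n\log\log n)$. It runs Nash bargaining with bargaining powers obtained from an ordinal
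eating process.
\end{abstract}

\section{Introduction}

Many matching markets operate without money: students are matched to schools, residents to
hospitals, mentors to mentees. Since partners are indivisible, equal treatment calls for a lottery.
The quality of a lottery depends on how \emph{much} the participants like their options, which is
the reason to work with cardinal utilities.

When only one side has preferences, the theory is well developed. The pseudomarket of \cite{HZ79}
(HZ) yields a lottery that is ex-ante envy-free (EF) and Pareto-optimal (PO). \cite{TV24} proved
that finding any such lottery is PPAD-hard. They also proved that the Nash bargaining mechanism of
\cite{HV22} is PO and envy-free up to a factor of 2.

When both sides have preferences, EF+PO lotteries can fail to exist \citep{TV24}. This is not too
alarming, since an agent may envy a rival simply because the other side prefers the rival. The
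tradition of \cite{GS62} is to count only \emph{justified} envy. Tr\"obst and Vazirani carried this
idea over to lotteries in two ways. Under JEF, agent $v$ may lay claim to the part of the bundle of
$v'$ that consists of partners who like $v$ at least as much as $v'$. Under weak JEF, $v$ has a
claim only if \emph{everyone} on the other side likes $v$ at least as much as $v'$. They showed
that Nash bargaining violates even weak JEF by a factor of order $n$. Their first open question
asks for a polynomial time algorithm that finds an $\alpha$-JEF+PO lottery for some constant
$\alpha$. In other words: what can take the place of HZ and Nash bargaining in two-sided markets?

\subsection{Our Contributions}

\subsubsection*{Justified Envy-Freeness}

We answer the question in the negative and determine the optimal factor up to a constant.

\begin{theorem*}[Sections~\ref{sec:lower} and~\ref{sec:upper}]
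For every even $n\ge122$ there is a market with strict preferences in which no $(\sqrt n/11)$-JEF
lottery is even weakly PO. In every market, an $O(\sqrt n)$-EF and PO lottery can be computed in
polynomial time.
\end{theorem*}

The lower bound concerns justified envy, whereas the upper bound concerns all envy. So in the worst
case, passing from EF to JEF gains only a constant factor. The lower bound also shows that the
existence theorem for JEF and weakly PO lotteries in Section~3.3 of \cite{TV24} is false as stated.
We locate the gap in Section~\ref{sec:lower}. Their one-sided results are not affected.

One might hope to find a fair and efficient lottery at least in those markets that have one. This
is not possible either, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem*}[Section~\ref{sec:hard}]
For every fixed $\epsilon\in(0,1/2)$, it is NP-hard to distinguish markets that have a JEF+PO
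lottery from markets that have no $n^{1/2-\epsilon}$-JEF+PO lottery. Deciding whether an EF+PO
lottery exists is NP-complete.
\end{theorem*}

\subsubsection*{Weak Justified Envy-Freeness}

Weak JEF, in contrast, is always compatible with PO (Section~\ref{sec:exist}). Finding such a
lottery exactly is PPAD-hard, because one-sided EF+PO is a special case. Our main algorithmic result
lowers the factor attainable in polynomial time from order $n$ to almost logarithmic.

\begin{theorem*}[Section~\ref{sec:alg}]
For some $\alpha=O(\log n\log\log n)$, one can compute in polynomial time a PO lottery that is
$\alpha$-weak JEF and lies in the $\alpha$-approximate core. It also satisfies the full
$\alpha$-JEF condition toward all but $O(n/\alpha)$ agents.
\end{theorem*}

Nash bargaining fails because it gives away the time of a popular agent without compensation. The
natural remedy is to make each agent's bargaining power proportional to its shadow price. But prices
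depend on bargaining powers, in a way that need not be monotone. We get around this by bounding the
prices from above by an eating process that \emph{is} monotone. The process uses only ordinal
information, and the bound holds for all cardinal utilities consistent with it.

We do not know whether a constant factor is attainable for weak JEF, and we make no claims about
incentives.

\subsection{Related Work}

The closest work is \cite{TV24}, whose model and fairness notions we use. Their approach to
existence goes through the double-indexed price equilibria of \cite{M16}. EF+PO lotteries exist for
symmetric $\{0,1\}$ utilities \citep{BM04}. Nash bargaining for matching markets is due to
\cite{HV22}, with fast algorithms by \cite{PTV21}.

Recent work on computation has focused on one-sided markets. Approximate HZ equilibria are
PPAD-complete \citep{VY25,CCPY22}; see \cite{BLXZ26}, \cite{LTY26} and \cite{PSTV26} for stronger
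hardness results and additive approximations. \cite{CHR23} place one-sided EF+PO in PPAD.
\cite{GTV25} compute envy-free lotteries that are PO up to a constant factor. Throughout this paper,
Pareto-optimality is exact.

For stable lotteries under ordinal preferences, see \cite{KU15} and \cite{IK26}. \cite{DY16} show
that under strict preferences, each lottery over stable matchings is efficient for \emph{some}
consistent utility profile. In our counterexample, all such lotteries are inefficient for a single
profile. \cite{CFKV19} study welfare maximization under a different notion of cardinal stability.

Our eating process is a variant of Probabilistic Serial \citep{BM01}. Two earlier results on
one-sided markets motivate its analysis. \cite{AKM16} prove that the Pareto-optimal matchings of
$m$ applicants together use at most $m(\ln m+1)$ houses, and \cite{GTV25} prove that Probabilistic
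Serial is PO up to a logarithmic factor.

\section{Two-Sided Matching Markets}\label{sec:model}

A market consists of two sides $A$ and $B$ with $n$ agents each. We write $V=A\cup B$ and $N=2n$.
Each agent $v$ has a rational utility $u_{vw}\ge0$ for each agent $w$ on the other side, and $v$
\emph{likes} $w$ if $u_{vw}>0$. A \emph{lottery} is a fractional perfect matching $x$, with
$x_{vw}=x_{wv}$. By the Birkhoff--von Neumann theorem it can be realized as a distribution over
perfect matchings. We say that $v$ \emph{holds} $x_{vw}$ units of $w$, and that $w$ is a
\emph{partner} of $v$ if $x_{vw}>0$. The utility of $v$ is $U_v(x)=u_v\cdot x_v$. We write
$z^+=\max\{z,0\}$, and logarithms are to base 2.

\begin{definition}
A lottery $x$ is \emph{PO} if no lottery makes some agent better off and no agent worse off. It is
\emph{weakly PO} if no lottery makes every agent better off.
\end{definition}

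\begin{definition}
Let $v,v'$ be on the same side. The \emph{justified claim} of $v$ against $v'$ is
\[
J_x(v,v')=\sum_{w:\;u_{wv}\ge u_{wv'}}u_{vw}x_{v'w}.
\]
Agent $v$ \emph{dominates} $v'$ if $u_{wv}\ge u_{wv'}$ for all $w$. For $\alpha\ge1$, the lottery
$x$ is
\begin{itemize}[nosep]
\item \emph{$\alpha$-EF} if $u_v\cdot x_{v'}\le\alpha U_v(x)$ for all $v,v'$ on the same side,
\item \emph{$\alpha$-JEF} if $J_x(v,v')\le\alpha U_v(x)$ for all $v,v'$ on the same side,
\item \emph{$\alpha$-weak JEF} if $u_v\cdot x_{v'}\le\alpha U_v(x)$ whenever $v$ dominates $v'$.
\end{itemize}
We omit $\alpha$ when it equals 1.
\end{definition}

Each of the three conditions implies the next, and each defines a polytope of lotteries. A market is
\emph{normalized} if $\max_wu_{vw}=1$ for all $v$. In our positive results we assume this without
loss of generality: rescale each agent's utilities, and replace an all-zero vector by the all-ones
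vector.

\subsection{Supporting Prices}

\begin{definition}
Non-negative \emph{multipliers} $(\lambda_v)_{v\in V}$, not all zero, and non-negative
\emph{prices} $(a_v)_{v\in V}$ \emph{support} the lottery $x$ if for all $v\in A$ and $w\in B$,
\begin{equation}\label{eq:support}
\lambda_vu_{vw}+\lambda_wu_{wv}\le a_v+a_w,\qquad\text{with equality if }x_{vw}>0.
\end{equation}
\end{definition}

Summing the equalities with coefficients $x_{vw}$ gives
\begin{equation}\label{eq:total}
\sum_va_v=\sum_v\lambda_vU_v(x).
\end{equation}
We will often use that two partners, neither of whom likes the other, both have price zero.

\begin{lemma}\label{lem:support}
A lottery is weakly PO if and only if it is supported by some $(\lambda,a)$. It is PO if and only if
it is supported by some $(\lambda,a)$ with all $\lambda_v>0$.
\end{lemma}

\begin{proof}
It is standard that $x$ is weakly PO (respectively PO) exactly if it maximizes $\sum_v\lambda_vU_v$
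for some nonzero $\lambda\ge0$ (respectively $\lambda>0$); see \citet[Section~3.1]{TV24}. By
duality for the assignment problem, $x$ is such a maximizer exactly if \eqref{eq:support} holds for
some real vector $a$. Add a constant to the prices in $A$ and subtract it from those in $B$, so that
the lowest price in $A$ is zero. Then \eqref{eq:support} shows that the prices in $B$ are
non-negative too.
\end{proof}

As Tr\"obst and Vazirani observe, this has a useful consequence. If a polytope of lotteries
contains a PO lottery, then it has a PO vertex, obtained by maximizing $\sum_v\lambda_vU_v$ over
it.

The next lemma drives our negative results, and the one after it drives Section~\ref{sec:weak}.

\begin{lemma}\label{lem:double}
Let $(\lambda,a)$ support $x$. Suppose that $v$ has a partner $w$ with $u_{vw}=1$ and $u_{wv}=0$,
and that $u_{vz}=2$. Then $a_z\ge a_v+2a_w$.
\end{lemma}

\begin{proof}
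By \eqref{eq:support}, $\lambda_v=a_v+a_w$ and $2\lambda_v\le a_v+a_z$.
\end{proof}

\begin{lemma}\label{lem:envy}
Let $(\lambda,a)$ support $x$ and let $v,v'$ be on the same side. Then
$\lambda_vJ_x(v,v')\le a_v+\lambda_{v'}U_{v'}(x)$. If $v$ dominates $v'$, then
$\lambda_v\,u_v\cdot x_{v'}\le a_v+\lambda_{v'}U_{v'}(x)-a_{v'}$.
\end{lemma}

\begin{proof}
For a partner $w$ of $v'$ with $u_{wv}\ge u_{wv'}$, condition \eqref{eq:support} gives
\[
\lambda_vu_{vw}\le a_v+a_w-\lambda_wu_{wv'}=a_v+\lambda_{v'}u_{v'w}-a_{v'}.
\]
If $v$ dominates $v'$, sum this over all partners with coefficients $x_{v'w}$. In general, first
drop the term $-a_{v'}$. The right side is then non-negative for every $w$, so extending its sum to
all partners can only increase it.
\end{proof}

Weighted Nash bargaining maximizes $\sum_vb_v\log U_v$, and its solution is supported by multipliers
with $\lambda_vU_v=b_v$. To obtain exact Pareto-optimality in polynomial time, we replace the
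logarithm by a piecewise linear function. Appendix~\ref{app:lp} contains the proof of the resulting
lemma.

\begin{lemma}\label{lem:nash}
Given a normalized market and rational weights $b_v\ge1$, one can compute in polynomial time a
lottery $x$ and a supporting pair $(\lambda,a)$ such that $b_v/2\le\lambda_vU_v(x)\le b_v$ for all
$v$. In particular, $x$ is PO.
\end{lemma}

\section{Justified Envy-Freeness}

\subsection{Non-Existence of Approximately JEF+PO Lotteries}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every even $n\ge122$ there is a market in which no $(\sqrt n/11)$-JEF lottery is weakly PO. The
market can be chosen to have utilities in $\{0,1,2\}$, or alternatively to have strict preferences.
\end{theorem}

Let $\alpha=\sqrt n/11$ and $m=n/2-2$, so that $\alpha\ge1$ and $m\ge54\alpha^2$. The market has
four layers, indexed by $t\in\mathbb Z_4$. Layer $t$ consists of a \emph{prize} $g_t$, a \emph{star}
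$s_t$, and a set $F_t$ of $m$ \emph{fans}. The even layers form $A$ and the odd layers form $B$. The
\emph{base utilities} $\bar u$ are as follows, with all other values zero.
\begin{center}
\begin{tabular}{lll}
\toprule
Agent & Utility 2 for & Utility 1 for\\
\midrule
prize $g_t$ & --- & $g_{t+1}$\\
star $s_t$ & $g_{t+1}$ & each fan in $F_{t+1}$\\
each fan in $F_t$ & $s_{t+1}$ & $g_{t+1}$\\
\bottomrule
\end{tabular}
\end{center}
Agents like only agents in the next layer, so no two agents like each other.

The idea is that fans would gladly give up shares of prizes for time with a star, and stars would
gladly sell their time for shares of prizes. Around the cycle of layers, these trades benefit
everyone. But the fans have justified claims on the prizes, so a star may not hold much more of a
prize than a single fan does. This leaves some of the trades undone.

Let $Q$ be the compact set of lotteries that satisfy, for every $t$,
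\[
x_{g_tg_{t+1}}\le\frac14,\qquad x_{s_tg_{t+1}}\le\frac14,\qquad
\sum_{f\in F_{t+1}}x_{s_tf}\ge\frac1{6\alpha}.
\]

\begin{lemma}\label{lem:Qbad}
No lottery in $Q$ is weakly PO under $\bar u$.
\end{lemma}

\begin{proof}
Suppose that $(\lambda,a)$ supports $x\in Q$. The star $s_t$ has a partner in $F_{t+1}$, so
Lemma~\ref{lem:double} gives $a_{g_{t+1}}\ge a_{s_t}$.

Next we claim that $a_{s_t}\ge2a_{g_t}$. This is clear if $a_{g_t}=0$. Otherwise each partner of
$g_t$ likes $g_t$ or is liked by it, and so lies in $F_{t-1}\cup\{g_{t-1},s_{t-1},g_{t+1}\}$. The
last three agents together hold at most $3/4$ of $g_t$. Hence some fan in $F_{t-1}$ is a partner of
$g_t$, and Lemma~\ref{lem:double} applied to this fan proves the claim.

Thus $a_{g_{t+1}}\ge a_{s_t}\ge2a_{g_t}$ for all $t$. Going around the cycle, we see that all prizes
and stars have price zero. Every agent has a unique favorite, which is a prize or a star. Therefore
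$a_v\ge\lambda_v\max_w\bar u_{vw}$ for all $v$. By \eqref{eq:total}, every agent with $\lambda_v>0$
must then hold a full unit of its favorite. The constraints of $Q$ rule this out: the first for
prizes, the second for stars, and the third for fans. So $\lambda=0$, a contradiction.
\end{proof}

Call $u$ \emph{admissible} if $\bar u_{vw}\le u_{vw}\le\bar u_{vw}+1/m$ for all $v,w$, and for every
$t$:
\begin{enumerate}[label=(\roman*),nosep]
\item $g_{t+1}$ weakly prefers each fan in $F_t$ to both $g_t$ and $s_t$;
\item each fan in $F_{t+1}$ weakly prefers $s_t$ to every agent other than $g_{t+2}$ and $s_{t+2}$.
\end{enumerate}
These conditions only compare agents of base utility zero. Hence $\bar u$ is admissible, and there
are admissible rational profiles with strict preferences arbitrarily close to $\bar u$.

\begin{lemma}\label{lem:inQ}
If $u$ is admissible, then every lottery that is $\alpha$-JEF under $u$ lies in $Q$.
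\end{lemma}

\begin{proof}
Let $x$ be such a lottery and fix $t$. The total base utility of the fans in $F_t$ is at most 3, so
some $f\in F_t$ has $U_f(x)\le4/m$. By (i), for $v\in\{g_t,s_t\}$ we get
\[
x_{vg_{t+1}}\le J_x(f,v)\le4\alpha/m\le1/4.
\]
The side of $s_t$ contains $2m+2$ agents other than $g_{t+2}$ and $s_{t+2}$. Together they hold at
least $m-2$ units of $F_{t+1}$. So one of them, say $v$, holds at least $(m-2)/(2m+2)\ge1/3$ units.
By (ii), $J_x(s_t,v)\ge1/3$. Consequently
\[
\frac1{3\alpha}\le U_{s_t}(x)\le2\cdot\frac{4\alpha}m+\sum_{f\in F_{t+1}}x_{s_tf}+\frac1m
\le\frac1{6\alpha}+\sum_{f\in F_{t+1}}x_{s_tf},
\]
where the last step uses $9\alpha/m\le1/(6\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For utilities in $\{0,1,2\}$, take $u=\bar u$ and combine the two lemmas. For strict preferences,
consider the continuous function $x\mapsto\max_y\min_v\bar u_v\cdot(y_v-x_v)$, where $y$ ranges over
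lotteries. By Lemma~\ref{lem:Qbad} and compactness, it is at least some $\delta>0$ on $Q$. Choose an
admissible $u$ with strict preferences and $u_{vw}\le\bar u_{vw}+\delta/2$ for all $v,w$. Under $u$,
every lottery in $Q$ can still be improved by $\delta/2$ for all agents. Lemma~\ref{lem:inQ}
completes the proof.
\end{proof}

Under strict preferences a stable matching is JEF, and hence so is any lottery over stable
matchings. In our market, each of these lotteries can be improved for all $2n$ agents.

Theorem~\ref{thm:lower} contradicts the existence theorem in Section~3.3 of \cite{TV24}. The proof
there bounds the cost of the justified \emph{part} of a bundle by the budget of its owner. That step
requires the remaining part to have non-negative cost, but double-indexed prices can be negative.
The problem does not arise for a dominating pair, where the justified part is the whole bundle.

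\subsection{\texorpdfstring{$O(\sqrt n)$}{O(sqrt n)}-EF via Perturbed Nash Bargaining}\label{sec:upper}

\begin{theorem}\label{thm:upper}
A $44\lceil\sqrt{2n}\,\rceil$-EF and PO lottery can be computed in polynomial time.
\end{theorem}

Let $\kappa=\lceil\sqrt N\rceil$ and $\eta=1/(4\kappa)$. The algorithm gives each popular agent a
small share of a partner of its choice, and then restores efficiency.

\begin{enumerate}[label=\textbf{Step \arabic*:},leftmargin=5em]
\item Apply Lemma~\ref{lem:nash} with all weights equal to 1 to obtain $x^0$ and $(\lambda,a)$. Let
$P=\{v:a_v>\kappa\}$. By \eqref{eq:total} we have $\sum_va_v\le\kappa^2$, and so $|P|\le\kappa$.
\item Each $v\in P$ chooses a favorite $\pi(v)$ among the agents $w$ on the other side with
$a_w\le a_v$, if there are any. For $w\in V$, let $\eta_w$ be $\eta$ times the number of chosen pairs
$\{v,\pi(v)\}$ that contain $w$, counted with multiplicity. Then $\eta_w\le\eta|P|\le1/4$.
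\item Multiply each $x^0_{vw}$ by $1-\eta_v-\eta_w$, and add $\eta$ to the pair $\{v,\pi(v)\}$ for
each choice made. Each agent is now matched to an extent of at most 1. Complete the result to a
lottery $y$.
\item Output a lottery $x$ that maximizes $\sum_vU_v(x)$ subject to $U_v(x)\ge U_v(y)$ for all $v$.
\end{enumerate}

The last step is a linear program and its output is PO. The difficulty is that this step could create
new envy. We rule this out by showing that any lottery which loses little compared to $x^0$ gives
every agent a cheap bundle at the \emph{old} prices. For a lottery $z$, define
\[
r_v(z)=\lambda_vU_v(z),\qquad\Delta(z)=\sum_v\bigl(r_v(x^0)-r_v(z)\bigr)^+ .
\]

\begin{lemma}\label{lem:cheap}
For every lottery $z$ and agent $v$, we have $\sum_wa_wz_{vw}\le2\kappa+1+\Delta(z)$.
\end{lemma}

\begin{proof}
Let $\sigma_{vw}\ge0$ be the slack in \eqref{eq:support}, and let $\sigma\cdot z$ be the sum of
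$\sigma_{vw}z_{vw}$ over all pairs. Then $\sigma\cdot z+\sum_wr_w(z)=\sum_wa_w=\sum_wr_w(x^0)$, which
we can rewrite as
\[
\sigma\cdot z+\sum_w\bigl(r_w(z)-r_w(x^0)\bigr)^+=\Delta(z).
\]
The partners of $v$ outside $P$ contribute at most $\kappa$ to $\sum_wa_wz_{vw}$. Let $P'$ be the
part of $P$ on the side opposite to $v$. Using $a_w\le\sigma_{vw}+\lambda_vu_{vw}+\lambda_wu_{wv}$
and then $r_w(x^0)\le1$, we get
\[
\sum_{w\in P'}a_wz_{vw}\le\sigma\cdot z+r_v(z)+\sum_{w\in P'}r_w(z)\le\Delta(z)+1+|P'|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Step~3 removes the amount $(\eta_v+\eta_w)x^0_{vw}$ from the pair $\{v,w\}$. Each unit removed costs
its two endpoints $\lambda_vu_{vw}+\lambda_wu_{wv}=a_v+a_w$ in total. Therefore
\[
\Delta(x)\le\Delta(y)\le\sum_{v\in A,\,w\in B}x^0_{vw}(\eta_v+\eta_w)(a_v+a_w)
=\sum_{v\in V}\eta_va_v+\sum_{v\in V}\eta_v\sum_wa_wx^0_{vw}.
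\]
The first sum on the right is at most $2\eta\sum_{v\in P}a_v\le\kappa/2$, because
$a_{\pi(v)}\le a_v$. The second is at most $2\eta|P|(2\kappa+1)\le\kappa+1/2$, by
Lemma~\ref{lem:cheap} with $z=x^0$. So $\Delta(x)\le2\kappa$, and Lemma~\ref{lem:cheap} gives
$\sum_wa_wx_{v'w}\le5\kappa$ for every agent $v'$.

Now fix $v$, and note that $U_v(x)\ge U_v(x^0)/2\ge1/(4\lambda_v)$. We claim that for every $w$,
\[
u_{vw}\le(4\kappa+8a_w)\,U_v(x).
\]
If $v\in P$ and $a_w\le a_v$, then $u_{vw}\le u_{v\pi(v)}\le U_v(x)/\eta=4\kappa U_v(x)$. Otherwise
$a_v\le\kappa+a_w$, so \eqref{eq:support} gives $u_{vw}\le(\kappa+2a_w)/\lambda_v$. This proves the
claim. Summing it with coefficients $x_{v'w}$ yields $u_v\cdot x_{v'}\le44\kappa U_v(x)$.
\end{proof}

\subsection{NP-Hardness}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Fix $\epsilon\in(0,1/2)$. It is NP-hard to distinguish markets that have a JEF+PO lottery from
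markets that have no $n^{1/2-\epsilon}$-JEF+PO lottery. Moreover, the existence of a JEF+PO lottery
and the existence of an EF+PO lottery are both NP-complete problems. All of this holds for utilities
in $\{0,1,2\}$.
\end{theorem}

We reduce from monotone 3-SAT, which is NP-complete \citep{G78}. In this problem each clause has at
most three literals, which are either all positive or all negative. For each variable we build a
two-layer version of the market from Section~\ref{sec:lower}. In that version, the justified claim
of a star can be switched on by a clause.

\subsubsection*{Step 1: Construction of the Market}

Consider a formula with $k$ variables and $c$ clauses, and let $m\ge19$ and $h\ge c+2$ be integers.
\begin{enumerate}
\item For each variable $i$, side $A$ contains a prize $g_i$, a star $s_i$, a set $F_i$ of $m$ fans,
and a set $H_i$ of $h$ \emph{fallback} agents. Side $B$ contains copies $g_i',s_i',F_i',H_i'$.
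\item Each fan in $F_i$ has utility 2 for $s_i'$ and 1 for $g_i'$. The star $s_i$ has utility 2 for
$g_i'$ and 1 for each member of $H_i'$. The same holds with primed and unprimed agents exchanged.
\item For each positive clause $C$, side $A$ contains an agent $r_C$ with utility 1 for the members
of $H_i'$, $i\in C$. For each negative clause $C$, side $B$ contains an agent $r_C$ with utility 1
for the members of $H_i$, $i\in C$.
\item Each side so far has at most $n_0=k(m+h+2)+c$ agents. Add dummy agents until both sides have
$n=2n_0+h(m+1)$ agents.
\end{enumerate}
All other utilities are zero. In particular, prizes and fallback agents are indifferent, so claims on
them are always justified.

\subsubsection*{Step 2: From Lotteries to Assignments}

\begin{lemma}\label{lem:sound}
If there is an $\alpha$-JEF+PO lottery with $18\alpha^2<m$, then the formula is satisfiable.
\end{lemma}

\begin{proof}
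Let $x$ be such a lottery, supported by $(\lambda,a)$ with $\lambda>0$. Each set $F_i$ or $F_i'$
contains a fan with utility at most $3/m$. Hence nobody holds more than $3\alpha/m<1$ of any prize.
Call a star \emph{active} if it has a fallback partner that it likes.

First we show that $s_i$ and $s_i'$ are not both active. Suppose they are, and drop the index $i$.
Lemma~\ref{lem:double} gives $a_{g'}\ge a_s$ and $a_g\ge a_{s'}$. If $a_g>0$, then all partners of
$g$ lie in $F'\cup\{s'\}$, and so one of them lies in $F'$. Thus $a_s\ge2a_g$ by
Lemma~\ref{lem:double}, and this also holds if $a_g=0$. By symmetry $a_{s'}\ge2a_{g'}$. It follows
that all four prices are zero. But then $a_f\ge\lambda_f>0$ for each $f\in F$, so all $m$ fans in $F$
are matched only to $g'$ and $s'$. This is impossible.

Next let $C$ be a positive clause. For $i\in C$, at most $c+1<h$ agents like the members of $H_i'$.
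So some member has a partner that does not like it, and therefore has price zero. This gives
$a_{r_C}\ge\lambda_{r_C}>0$, so $r_C$ is matched only to agents it likes. Hence $r_C$ holds at least
$1/3$ of a unit of $H_i'$ for some $i\in C$, and $U_{s_i}(x)\ge1/(3\alpha)>6\alpha/m$. An inactive
star has utility at most $6\alpha/m$, so $s_i$ is active. Likewise, each negative clause contains a
variable $i$ for which $s_i'$ is active.

Setting $i$ to true exactly when $s_i$ is active therefore satisfies every clause.
\end{proof}

\subsubsection*{Step 3: From Assignments to Lotteries}

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then there is a JEF+PO lottery. If in addition $h\ge2(m+1)$, then
there is an EF+PO lottery.
\end{lemma}

\begin{proof}
Fix a satisfying assignment and let $\delta=1/(m+1)$. We describe the lottery for a true variable and
drop its index. For a false variable, exchange primed and unprimed agents.
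\begin{itemize}[nosep]
\item The star $s$ spreads its unit evenly over $H'$.
\item Each fan in $F$ holds $1/m$ of $g'$ and $\delta$ of $s'$.
\item Each of the $m+1$ agents in $F'\cup\{s'\}$ holds $\delta$ of $g$.
\end{itemize}
Each clause agent selects a satisfied literal and spreads its unit evenly over the corresponding
fallback set. No fallback agent is overloaded, since $h>c+1$. All prizes, stars and clause agents are
now fully matched. Spread the remaining capacity of each other non-dummy agent evenly over the
dummies on the other side, of which there are at least $n_0+h(m+1)$. Finally, complete the lottery
among the dummies.

Consider the following multipliers and prices.
\begin{center}
\begin{tabular}{lcccccccc}
\toprule
 & $g$ & $g'$ & $s$ & $s'$ & $F$ & $F'$ & $r_C$ & all others\\
\midrule
$\lambda$ & 1 & 1 & 2 & $5/2$ & 2 & 1 & 1 & 1\\
$a$ & 1 & 2 & 2 & 4 & 0 & 0 & 1 & 0\\
\bottomrule
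\end{tabular}
\end{center}
Condition \eqref{eq:support} holds with equality for every pair in which one agent likes the other,
except for the pairs between $s'$ and $H$. For these it reads $5/2\le4$, and they are not used. All
remaining pairs that are used join two agents of price zero. So the lottery is PO.

It remains to check envy. Clause agents have maximum utility. The star $s$ has utility 1. It values
the bundles of the fans in $F$ at $2/m$, and all other bundles at no more than 1. The star $s'$ has
utility $2\delta$ and values the bundles of the fans in $F'$ at $2\delta$. The set $H$ is held only
by dummies, at most $\delta$ by each, so $s'$ has no envy. A fan in $F$ has utility $1/m+2\delta$.
The only bundle outside $F$ that it values is that of $g$, at $2\delta$. A fan in $F'$ has utility
$\delta$. It values the bundle of $s'$ at $\delta$, and that of each member of $H'$ at $2/h$. The
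latter value comes from $s$, who strictly prefers $H'$ to $F'$, so it is not part of a justified
claim. If $h\ge2(m+1)$, then it is at most $\delta$ anyway.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $h=c+2$. Then $n\le Dm$ for $D=2k(h+3)+2c+2h$. Let $m$ be the least integer with
$m^{2\epsilon}>18D$, which is polynomially bounded and at least 19. Then $18n^{1-2\epsilon}<m$, so
Lemmas~\ref{lem:sound} and~\ref{lem:complete} prove the first statement. For EF, take instead
$m=\max\{19,c\}$, $h=2(m+1)$ and $\alpha=1$. Both existence problems lie in NP: a PO vertex of the
relevant polytope is a certificate, and PO can be checked by linear programming.
\end{proof}

\section{Weak Justified Envy-Freeness}\label{sec:weak}

By Lemma~\ref{lem:envy}, an agent has little envy when its weight $\lambda_vU_v$ is not much smaller
than its own price and the weight of its rival. We first arrange this by a fixed point argument, and
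then approximately in polynomial time. Throughout this section the market is normalized.

\subsection{Existence}\label{sec:exist}

The next theorem is what can be retained of the existence argument of \cite{TV24}, which builds on
\cite{M16}. We give a short direct proof by a fixed point on welfare weights, in the manner of
\cite{N60}.

\begin{theorem}\label{thm:exist}
Every market has a rational lottery that is weak JEF and PO.
\end{theorem}

\begin{proof}
Fix $\theta\in(0,1)$, and let $S$ be the set of weight vectors $b\ge1$ with
$\sum_vb_v=N/(1-\theta)$. For $b\in S$, the utility vector $U^b$ that maximizes $\prod_vU_v^{b_v}$
over all lotteries is positive, unique, and continuous in $b$. Put $\lambda_v=b_v/U_v^b$. Let $D(b)$
be the set of $a\ge0$ that satisfy the inequalities in \eqref{eq:support} and
$\sum_va_v=\sum_vb_v$. By first-order optimality, a lottery with utilities $U^b$ maximizes
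$\sum_v\lambda_vU_v$. Hence $D(b)$ is nonempty, and $(\lambda,a)$ supports this lottery for every
$a\in D(b)$.

The correspondence $b\mapsto\{(1+\theta a_v)_v:a\in D(b)\}$ maps $S$ into $S$, has convex values,
and has a closed graph. Kakutani's theorem thus gives a PO lottery $x$, supported by $(\lambda,a)$,
with $\lambda_vU_v(x)=1+\theta a_v$ for all $v$. If $v$ dominates $v'$, then by
Lemma~\ref{lem:envy},
\[
\lambda_v\,u_v\cdot x_{v'}\le a_v+1\le\lambda_vU_v(x)/\theta.
\]
Now let $\theta\to1$ and pass to a convergent subsequence. The limit is weak JEF. It is also PO,
because the PO lotteries form a finite union of faces of the polytope of lotteries. Hence the
polytope of weak JEF lotteries has a PO vertex, which is rational.
\end{proof}

\subsection{Approximate Weak JEF in Polynomial Time}\label{sec:alg}

Let $L=\lceil\log(4N^2)\rceil$ and $R=L+1$. Let $K\ge2$ be the smallest power of two with
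$K\ge16R\log K$. Note that $K=O(\log n\log\log n)$.

\begin{theorem}\label{thm:main}
One can compute in polynomial time a PO lottery $x$ with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item It is $8K$-weak JEF.
\item There is a set $X$ of at most $4N/K$ agents such that $J_x(v,v')\le8K\,U_v(x)$ for all $v,v'$
on the same side with $v'\notin X$.
\item It lies in the $6K$-approximate core. That is, no nonempty coalition $C$ has a fractional
matching $y$ among its members with $U_v(y)>6K\,U_v(x)$ for all $v\in C$.
\end{enumerate}
\end{theorem}

\subsubsection*{Overview of the Algorithm}

We compute weights $b$ and then apply Lemma~\ref{lem:nash} once. The argument has four steps.

\begin{enumerate}[label=\textbf{Step \arabic*:},leftmargin=5em]
\item We define an eating process that turns weights $b$ into new weights $\Phi(b)$. Heavier agents
eat faster, and agents who are eaten earlier become heavier.
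\item We compute a fixed point $b=\Phi(b)$ of polynomial total weight.
\item We show that bargaining with these weights results in prices $a_v\le3Kb_v$.
\item We deduce the three properties.
\end{enumerate}

The intuition for Step~3 is as follows. If $w$ has a high price, then some agents bid a lot for $w$.
Everyone whom these bidders prefer to $w$ must be expensive too. So as long as expensive agents
remain, the bidders eat only expensive agents, and these run out after logarithmically many rounds.

\subsubsection*{Step 1: The Eating Process}

Group agents into \emph{classes}, where two agents are in the same class if they dominate each other.
Dominance is a partial order on the classes of each side, and we fix a linear extension of it. Each
agent ranks the classes of the other side by decreasing utility, breaking ties by this linear
extension with dominating classes first. The initial supply of a class is its size.

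Given weights $b\ge1$, the process runs through \emph{phases} $\ell=L,L-1,\dots,1$. Each phase has
$R$ \emph{rounds}. In every round of phase $\ell$, the agents take turns in a fixed order, and agent
$k$ eats
\[
d_{k,\ell}=\min\Bigl\{1,\frac{b_k}{K2^\ell}\Bigr\}
\]
units. It always eats from its highest-ranked class with remaining supply, and it stops early only if
the other side has no supply left. Supply is never replenished. An agent keeps eating even after its
own class has run out. We regard the members of a class as being consumed at equal rates.

Set $\Phi(b)_v=2^\ell$ if the class of $v$ runs out during phase $\ell$, and $\Phi(b)_v=1$ if it
never runs out.

\begin{lemma}\label{lem:mono}
If $b\le b'$, then $\Phi(b)\le\Phi(b')$. If $v$ dominates $v'$, then $\Phi(b)_v\ge\Phi(b)_{v'}$.
\end{lemma}

\begin{proof}
Suppose that the supplies are $(\rho_C)$ and an agent eats $d$ units. The new supply of a class $C$
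on the other side is $\min\{\rho_C,(\sum_{C'}\rho_{C'}-d)^+\}$, where $C'$ ranges over $C$ and the
classes that the agent ranks above it. This is nondecreasing in $\rho$ and nonincreasing in $d$. By
induction over the turns, the supplies under $b'$ never exceed those under $b$. This proves the first
claim.

The second claim is clear if $v$ and $v'$ are in the same class. Otherwise every agent on the other
side ranks the class of $v$ higher. So the class of $v'$ is untouched until the class of $v$ has run
out.
\end{proof}

\subsubsection*{Step 2: Finding a Fixed Point}

We measure weights by a power slightly below 1. Let $\gamma=1-1/\log K$, so that $\gamma\ge1/2$ and
$K^\gamma=K/2$.

\begin{lemma}\label{lem:mass}
For all $b\ge1$, we have $\sum_v\Phi(b)_v^\gamma\le N+\frac12\sum_vb_v^\gamma$.
\end{lemma}

\begin{proof}
Charge $2^{\gamma\ell}$ for each unit eaten in phase $\ell$. An agent with $\Phi(b)_v=2^\ell>1$ is
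eaten entirely during phases numbered $\ell$ or higher. Therefore
\[
\sum_v\Phi(b)_v^\gamma\le N+R\sum_k\sum_{\ell=1}^L2^{\gamma\ell}d_{k,\ell}.
\]
Fix $k$ and let $y=b_k/K$. The terms of the inner sum with $2^\ell\le y$ form a geometric sequence
with ratio $2^{-\gamma}$, read from its largest term. The other terms form one with ratio
$2^{-(1-\gamma)}$. In both, the largest term is at most $y^\gamma$. Since $1-2^{-z}\ge z/2$ for
$z\in[0,1]$, the inner sum is at most
\[
y^\gamma\Bigl(\frac2\gamma+\frac2{1-\gamma}\Bigr)\le4y^\gamma\log K=\frac{8\log K}K\,b_k^\gamma.
\]
The lemma follows from $K\ge16R\log K$.
\end{proof}

\begin{lemma}\label{lem:fixed}
One can compute in polynomial time weights $b$ with $b=\Phi(b)$, $\sum_vb_v^\gamma\le2N$, and
$\sum_vb_v\le2^L$.
\end{lemma}

\begin{proof}
Iterate $\Phi$, starting from the all-ones vector. By Lemma~\ref{lem:mono}, the iterates are
nondecreasing. Their entries lie in $\{1,2,4,\dots,2^L\}$, so a fixed point is reached within $NL$
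iterations. One run of the process has $LRN$ turns, and all class supplies are multiples of
$1/(K2^L)$. So the running time is polynomial. By Lemma~\ref{lem:mass}, the bound
$\sum_vb_v^\gamma\le2N$ is preserved in every iteration. It implies
$\sum_vb_v\le(2N)^{1/\gamma}\le4N^2\le2^L$.
\end{proof}

\subsubsection*{Step 3: Bounding the Prices}

\begin{lemma}\label{lem:price}
Let $b$ be as in Lemma~\ref{lem:fixed}. Suppose that $(\lambda,a)$ supports a lottery $x$ and that
$\lambda_wU_w(x)\le b_w$ for all $w$. Then $a_v\le3Kb_v$ for all $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:total}, $\sum_wa_w\le2^L$. This settles the case $b_v=2^L$. So let $b_v=2^{\ell-1}$
with $1\le\ell\le L$, and put $\beta=2^\ell$. We study phase $\ell$ of the eating process with weights
$b$. Since $b=\Phi(b)$, agent $v$ still has supply at the end of this phase. Moreover, every agent
$w$ that has supply at its start satisfies $b_w\le\beta$.

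Define the \emph{bid} of $k$ for $w$ as $t_{kw}=\lambda_ku_{kw}-a_k$. We need three facts about bids.
\begin{align}
a_z&\ge t_{kw}\qquad\text{whenever }u_{kz}\ge u_{kw},\label{eq:f1}\\
\sum_kx_{kw}t_{kw}&\ge a_w-b_w,\label{eq:f2}\\
\sum_{w:\;t_{kw}>K\beta}x_{kw}&\le d_{k,\ell}.\label{eq:f3}
\end{align}
Fact \eqref{eq:f1} holds because $a_z\ge t_{kz}$ by \eqref{eq:support}. For \eqref{eq:f2}, note that
$t_{kw}=a_w-\lambda_wu_{wk}$ when $x_{kw}>0$, so the left side equals $a_w-\lambda_wU_w(x)$. Fact
\eqref{eq:f3} follows from $\sum_wx_{kw}=1$ and $\sum_wx_{kw}t_{kw}^+\le\lambda_kU_k(x)\le b_k$.

For $0\le j\le R$, let $\rho_w^j\in[0,1]$ be the fraction of $w$ that remains after $j$ rounds of the
phase, and let $S_j=\{w:\rho_w^j>0\}$. With the thresholds $\tau_j=(K+j)\beta$, define
\[
\Gamma_j=\sum_w\rho_w^j\,(a_w-\tau_j)^+,\qquad G_j=\sum_{w\in S_j}(a_w-\tau_j)^+ .
\]
Clearly $G_j\ge\Gamma_j$. We claim that for $1\le j\le R$,
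\begin{equation}\label{eq:drop}
\Gamma_{j-1}\ge\Gamma_j+G_j.
\end{equation}
To see this, give one unit of $z$ the value $(a_z-\tau_{j-1})^+$. Then $\Gamma_{j-1}$ is the value of
the supply before round $j$, and the value of the supply after the round is at least $\Gamma_j$. So
it suffices to show that the value eaten in round $j$ is at least $G_j$.

Consider an agent $k$ such that $S_j$ meets the other side. In round $j$ it eats its full quantity
$d_{k,\ell}$, and it weakly prefers everything it eats to every agent of $S_j$ on the other side. By
\eqref{eq:f1} and then \eqref{eq:f3}, the value it eats is at least
\[
d_{k,\ell}\max_{w\in S_j}(t_{kw}-\tau_{j-1})^+\ge\sum_{w\in S_j}x_{kw}(t_{kw}-\tau_{j-1})^+,
\]
where $w$ ranges over the side opposite to $k$. For all other agents $k$, the sum on the right is
empty. Now sum over $k$. By convexity of $z\mapsto z^+$, by \eqref{eq:f2}, and since $b_w\le\beta$ on
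$S_j$, the total value eaten is at least
\[
\sum_{w\in S_j}\sum_kx_{kw}(t_{kw}-\tau_{j-1})^+\ge\sum_{w\in S_j}(a_w-\beta-\tau_{j-1})^+=G_j.
\]
This proves \eqref{eq:drop}.

In particular, $\Gamma_j\le\Gamma_{j-1}/2$. Since $\Gamma_0\le2^L$ and $R=L+1$, we get
$G_R\le\Gamma_{R-1}\le1$. Finally, $v\in S_R$, and so
\[
a_v\le\tau_R+1=2(K+R)b_v+1\le3Kb_v.\qedhere
\]
\end{proof}

\subsubsection*{Step 4: Bounding Envy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $b$ by Lemma~\ref{lem:fixed}, and then $x$ and $(\lambda,a)$ by Lemma~\ref{lem:nash}. The
lottery $x$ is PO. Lemmas~\ref{lem:envy} and~\ref{lem:price}, together with
$\lambda_vU_v(x)\ge b_v/2$, give
\[
J_x(v,v')\le\frac{3Kb_v+b_{v'}}{\lambda_v}\le\Bigl(6K+\frac{2b_{v'}}{b_v}\Bigr)U_v(x).
\]
Thus $J_x(v,v')\le8K\,U_v(x)$ whenever $b_{v'}\le Kb_v$.

If $v$ dominates $v'$, then $J_x(v,v')=u_v\cdot x_{v'}$, and $b_{v'}\le b_v$ by Lemma~\ref{lem:mono}.
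This proves (a). For (b), take $X=\{v':b_{v'}>K\}$, which has at most $2N/K^\gamma=4N/K$ members. For
(c), let $y$ be a fractional matching within $C$. By \eqref{eq:support},
\[
\sum_{v\in C}\lambda_vU_v(y)\le\sum_{v\in C}a_v\le3K\sum_{v\in C}b_v
\le6K\sum_{v\in C}\lambda_vU_v(x).
\]
So some member of $C$ gains a factor of at most $6K$.
\end{proof}

\section{Conclusion}

The two notions of justified envy behave very differently once Pareto-optimality is required. For
JEF, the optimal factor is $\Theta(\sqrt n)$, and it is NP-hard to do polynomially better even on
instances where a perfect solution exists. Weak JEF can always be met exactly, and it can be met in
polynomial time up to an almost logarithmic factor. The following questions remain open.
\begin{itemize}
\item Can a PO lottery that is weak JEF up to a constant factor be found in polynomial time?
\item Our weights depend on the reported rankings. Can the guarantees of Theorem~\ref{thm:main} be
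combined with approximate incentive compatibility?
\item Do Theorems~\ref{thm:upper} and~\ref{thm:main} extend to non-bipartite markets, where odd sets
of agents also carry prices?
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Asinowski et~al.(2016)]{AKM16}
A.~Asinowski, B.~Keszegh, and T.~Miltzow. Counting houses of Pareto optimal matchings in the house
allocation problem. \emph{Discrete Mathematics}, 339, 2016. arXiv:1401.5354.

\bibitem[Bogomolnaia and Moulin(2001)]{BM01}
A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of
Economic Theory}, 100, 2001.

\bibitem[Bogomolnaia and Moulin(2004)]{BM04}
A.~Bogomolnaia and H.~Moulin. Random matching under dichotomous preferences. \emph{Econometrica},
72, 2004.

\bibitem[Braverman et~al.(2026)]{BLXZ26}
M.~Braverman, J.~Liu, E.~Xue, and C.~Zhou. Hardness of approximate Hylland--Zeckhauser equilibria.
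arXiv:2606.00951, 2026.

\bibitem[Caragiannis et~al.(2019)]{CFKV19}
I.~Caragiannis, A.~Filos-Ratsikas, P.~Kanellopoulos, and R.~Vaish. Stable fractional matchings. In
\emph{EC}, 2019.

\bibitem[Caragiannis et~al.(2023)]{CHR23}
I.~Caragiannis, K.~A. Hansen, and N.~Rathi. On the complexity of Pareto-optimal and envy-free
lotteries. arXiv:2307.12605, 2023.

\bibitem[Chen et~al.(2022)]{CCPY22}
T.~Chen, X.~Chen, B.~Peng, and M.~Yannakakis. Computational hardness of the Hylland--Zeckhauser
scheme. In \emph{SODA}, 2022.

\bibitem[Do\u{g}an and Y{\i}ld{\i}z(2016)]{DY16}
B.~Do\u{g}an and K.~Y{\i}ld{\i}z. Efficiency and stability of probabilistic assignments in marriage
problems. \emph{Games and Economic Behavior}, 95, 2016.

\bibitem[Gale and Shapley(1962)]{GS62}
D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American
Mathematical Monthly}, 69, 1962.

\bibitem[Garg et~al.(2025)]{GTV25}
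J.~Garg, Y.~Tao, and L.~A. V\'egh. Tight efficiency bounds for the probabilistic serial and related
mechanisms. arXiv:2507.03359, 2025.

\bibitem[Gold(1978)]{G78}
E.~M. Gold. Complexity of automaton identification from given data. \emph{Information and Control},
37, 1978.

\bibitem[Hosseini and Vazirani(2022)]{HV22}
M.~Hosseini and V.~V. Vazirani. Nash-bargaining-based models for matching markets: One-sided and
two-sided; Fisher and Arrow--Debreu. In \emph{ITCS}, 2022.

\bibitem[Hylland and Zeckhauser(1979)]{HZ79}
A.~Hylland and R.~Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of
Political Economy}, 87, 1979.

\bibitem[Imamura and Kawase(2026)]{IK26}
K.~Imamura and Y.~Kawase. Stable and fair random allocations in a two-sided discrete-concave market.
arXiv:2606.18574, 2026.

\bibitem[Kesten and \"Unver(2015)]{KU15}
O.~Kesten and M.~U. \"Unver. A theory of school-choice lotteries. \emph{Theoretical Economics}, 10,
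2015.

\bibitem[Liu et~al.(2026)]{LTY26}
Z.~Liu, Y.~Tao, and Y.~Yan. Settling the complexity of Hylland--Zeckhauser equilibria.
arXiv:2606.06317, 2026.

\bibitem[Manjunath(2016)]{M16}
V.~Manjunath. Fractional matching markets. \emph{Games and Economic Behavior}, 100, 2016.

\bibitem[Negishi(1960)]{N60}
T.~Negishi. Welfare economics and existence of an equilibrium for a competitive economy.
\emph{Metroeconomica}, 12, 1960.

\bibitem[Panageas et~al.(2021)]{PTV21}
I.~Panageas, T.~Tr\"obst, and V.~V. Vazirani. Time-efficient algorithms for Nash-bargaining-based
matching market models. Preprint, 2021.

\bibitem[Panageas et~al.(2026)]{PSTV26}
I.~Panageas, A.~Shein, S.~Taherijam, and V.~V. Vazirani. Exploring the tractability frontier of
Hylland--Zeckhauser models. arXiv:2610.35848, 2026.

\bibitem[Tr\"obst and Vazirani(2024)]{TV24}
T.~Tr\"obst and V.~V. Vazirani. Cardinal-utility matching markets: The quest for envy-freeness,
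Pareto-optimality, and efficient computability. arXiv:2402.08851, 2024.

\bibitem[Vazirani and Yannakakis(2025)]{VY25}
V.~V. Vazirani and M.~Yannakakis. Computational complexity of the Hylland--Zeckhauser mechanism for
one-sided matching markets. \emph{SIAM Journal on Computing}, 54, 2025.

\end{thebibliography}

\appendix

\section{Weighted Nash Bargaining by Linear Programming}\label{app:lp}

\begin{proof}[Proof of Lemma~\ref{lem:nash}]
Let $T$ be the least integer with $2^{T-1}>\sum_vb_v$. Over lotteries $x$ and free variables $z_v$,
solve the linear program
\[
\max\ \sum_vb_vz_v\qquad\text{subject to}\qquad z_v\le2^tU_v(x)-t/2\quad
\text{for all }v\in V,\ t\in\{0,\dots,T\}.
\]
Let $x$ be optimal, and let $\mu_{vt}\ge0$ be optimal dual variables for the displayed constraints.
Since $z_v$ is free, $\sum_t\mu_{vt}=b_v$. Put $\lambda_v=\sum_t2^t\mu_{vt}>0$. By duality, $x$
maximizes $\sum_v\lambda_vU_v$ over all lotteries. So we can compute prices $a\ge0$ such that
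$(\lambda,a)$ supports $x$, as in Lemma~\ref{lem:support}.

Write $U_v=U_v(x)$. If $\mu_{vt}>0$, then $t$ minimizes $2^tU_v-t/2$ over $\{0,\dots,T\}$. Comparing
with $t-1$ gives $2^tU_v\le1$; for $t=0$ this holds by normalization. If $t<T$, comparing with $t+1$
gives $2^tU_v\ge1/2$. The first bound implies $\lambda_vU_v\le b_v$ for all $v$. Hence
$\sum_wa_w\le\sum_wb_w$ by \eqref{eq:total}.

The second bound implies $\lambda_vU_v\ge b_v/2$, provided that $\mu_{vT}=0$. Suppose instead that
$\mu_{vT}>0$. Then $U_v\le2^{-T}$, so $\mu_{vt}=0$ for all $t\le T-2$. This gives
$\lambda_v\ge2^{T-1}b_v>\sum_wa_w$. On the other hand, \eqref{eq:support} applied to $v$ and one of
its favorites gives $\lambda_v\le\sum_wa_w$, a contradiction.
\end{proof}

\end{document}
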